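\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

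\begin{document}

\title{Abundance results for real classes on K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"oring, Lazi\'c and Lehn proved nonvanishing for adjoint bundles of numerical dimension one on non-uniruled K\"ahler varieties with $\chi(X,\sO_X)\neq0$. For real $(1,1)$-classes the same statement is false, and so is abundance, already on K3 surfaces.

We show that abundance holds for real classes, in every numerical dimension, if one puts the hypothesis on the top coefficient of the Hilbert polynomial instead of its constant term. On a minimal compact K\"ahler klt pair, a nef class which dominates $K_X+\Delta$ is the pullback of a big class, up to modifications, as soon as the degree of its Hilbert polynomial equals its numerical dimension. No smaller degree suffices. On a manifold, any Chern number can replace the Todd number. The main ingredient is a product formula for nef real adjoint divisors on projective klt pairs.
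\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Abundance Conjecture and its generalisations ask whether a nef class of adjoint type comes from a fibration. A compact K\"ahler variety $X$ may have very few line bundles, so it is natural to ask this for a nef real $(1,1)$-class $\alpha$. We call $\alpha$ \emph{abundant} if there are a resolution $\pi\colon Y\to X$ and a fibration $f\colon Y\to Z$ onto a compact K\"ahler manifold such that
\[
\pi^*\alpha=f^*\alpha_Z\quad\text{for a nef and big class }\alpha_Z.
\]
Then $\dim Z$ is the numerical dimension $\nd(\alpha)$. If $X$ is projective and $\alpha\in N^1(X)_\R$, abundance implies that $\alpha$ is the class of an effective $\R$-divisor.

Our starting point is the paper \cite{HLL25} of H\"oring, Lazi\'c and Lehn, which extends \cite{LP18} to the K\"ahler category. Let $(X,\Delta)$ be a $\Q$-factorial compact K\"ahler klt pair, with $X$ not uniruled and $\chi(X,\sO_X)\neq0$. They prove nonvanishing for $K_X+\Delta$ if it is nef of numerical dimension $1$. More generally, they prove numerical nonvanishing for each nef $\Q$-line bundle $\mathcal M$ of numerical dimension $1$ with $\mathcal M-K_X$ pseudoeffective \cite[Theorems A, C and 7.5]{HLL25}.

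For \emph{rational} classes much more is now available. Recent preprints establish abundance for projective and for compact K\"ahler pairs \cite{OAIa,OAIb,OAIc}, see also \cite{HW26}. They also establish numerical semiampleness of nef classes $K_X+\Delta+M$, where $K_X+\Delta$ is pseudoeffective and $M$ is a nef $\Q$-line bundle, for projective and for log smooth K\"ahler klt pairs \cite{OAId,OAIe}; see \cite{EM26} for hyperk\"ahler manifolds. For \emph{real} classes there is the transcendental basepoint free theorem of \cite{HX26}, which has a bigness hypothesis. Without bigness the expected statements fail: an irrational nef class of square zero on a K3 surface is not abundant, and it need not be effective, although $\chi(\sO)=2$.

The purpose of this paper is to find the form of the theorem of \cite{HLL25} which is true for real classes, and to prove it in all numerical dimensions.

\subsection*{Real classes on K\"ahler varieties}

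The \emph{Hilbert polynomial} of $\alpha$ is
\[
\chi(X,t\alpha):=\int_Ye^{t\pi^*\alpha}\td(Y),
\]
where $\pi\colon Y\to X$ is any resolution. Its degree is at most $\nd(\alpha)$, and on a klt pair its constant term is $\chi(X,\sO_X)$. If $\Phi$ is a polynomial in the Chern classes, we write $\Phi(Y)$ for its value on a manifold $Y$.

\begin{thmA}\label{thm:A}
Let $(X,\Delta)$ be a compact K\"ahler klt pair such that $K_X+\Delta$ is nef. Let $\alpha$ be a nef real $(1,1)$-class on $X$ such that $\alpha-\{K_X+\Delta\}$ is pseudoeffective, and set $\nu:=\nd(\alpha)$. Assume that
\begin{enumerate}[\normalfont (a)]
\item the polynomial $\chi(X,t\alpha)$ has degree $\nu$, or
\item $X$ is smooth and $\int_X\alpha^\nu\,\Phi(X)\neq0$ for some $\Phi$.
\end{enumerate}
Then $\alpha$ is abundant.
\end{thmA}

The class $\alpha$ may be irrational or transcendental, and $X$ may be uniruled or not $\Q$-factorial. If $c_1(X)=0$, every nef class is allowed. The degree in (a) is optimal: for all $0\leq k<\nu$, Example \ref{ex:sharp} gives a class which is neither abundant nor effective, with Hilbert polynomial of degree $k$ and nonzero constant term. Conversely, an abundant class satisfies (a) exactly when $\chi(F,\sO_F)\neq0$ for a general fibre $F$ of $f$. So Theorem \ref{thm:A} detects these fibrations by a single intersection number.

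In numerical dimension $1$ we obtain the following. Part (b) contains the numerical nonvanishing of \cite[Theorems A and C]{HLL25}, which we use for the constant rational case.

\begin{corA}\label{cor:B}
Let $(X,\Delta)$ be a compact K\"ahler klt pair such that $K_X+\Delta$ is nef, and let $\alpha$ be a nef real $(1,1)$-class with $\nd(\alpha)=1$ such that $\alpha-\{K_X+\Delta\}$ is pseudoeffective.
\begin{enumerate}[\normalfont (a)]
\item If $\chi(X,t\alpha)$ is not constant, then $\alpha$ is a positive multiple of the class of a fibre of a fibration from $X$ onto a curve.
\item Assume that $X$ is $\Q$-factorial and not uniruled, and that $\chi(X,t\alpha)$ is not identically zero. Then $\alpha$ is the class of an effective $\R$-divisor, except possibly when $\chi(X,t\alpha)$ is constant and the ray $\R_+\alpha$ is irrational.
\end{enumerate}
\end{corA}

\subsection*{A product formula}

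Behind Theorem \ref{thm:A} lies an identity which needs no assumption on the Euler characteristic. Here $K_X+\Delta$ need not be nef, or even pseudoeffective.

\begin{thmA}\label{thm:C}
Let $(X,\Delta)$ be a projective klt pair and let $\alpha\in N^1(X)_\R$ be nef of numerical dimension $\nu$. Set $\beta:=\alpha-\{K_X+\Delta\}$. Assume that $\beta$ is nef, or that both $\beta$ and $K_X+\Delta$ are pseudoeffective. Let $G$ be a very general fibre of the nef reduction of $\alpha$, let $d:=\dim X-\dim G$, and let $A$ be an ample Cartier divisor. Then there is a constant $c>0$ such that, on a resolution $Y$ of $X$,
\[
\int_Y\alpha^\nu e^{mA}\td(Y)=c\,m^{d-\nu}\,\chi(G,mA)\quad\text{for all }m.
\]
If $X$ is smooth, then for every $\Phi$ we have
\[
\int_X\alpha^\nu e^{mA}\,\Phi(X)=c\,m^{d-\nu}\int_Ge^{mA}\,\Phi(G).
\]
In particular, each of the conditions {\normalfont(a)} and {\normalfont(b)} of Theorem \ref{thm:A} implies that $d=\nu$, hence that $\alpha$ is abundant.
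\end{thmA}

Thus $\alpha^\nu$ has the numerical invariants of the product of $G$ with an abelian variety of dimension $d-\nu$.

The proof does not use the hard Lefschetz theorem, on which \cite{LP18,HLL25} are based. We approximate large multiples of $\alpha$ by Cartier divisors $D_j$, and we count sections of $m(A+D_j)$ by their leading terms along $G$. The exponents of these terms lie in a convex body which becomes wide in every direction. We show that almost every lattice point of this body occurs with every possible leading coefficient. The number of sections is then governed by a volume, and the homogeneity of the volume produces the factor $m^{d-\nu}$.

The convex bodies are variants of Newton--Okounkov bodies \cite{LM09,KK12}, and the degeneration to leading terms is in the spirit of \cite{And13,Ito13}. Absorbing the singularities along a fibre by using only a small fraction of a singular weight is an idea familiar from \cite{Cao19}. For divisors on Calabi--Yau threefolds, the relevance of the Chern number $c_2\cdot\alpha$ goes back to \cite{Wil89,Ogu93}; real classes of square zero on such threefolds are also studied in \cite[\S15]{CY26}.

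The proof of Theorem \ref{thm:C} uses only published results, and it covers Theorem \ref{thm:A} for $X$ projective and $\alpha\in N^1(X)_\R$. The remaining cases use the semiampleness of $K_X+\Delta$ and the Beauville--Bogomolov decomposition for pairs. These are stated in \S\ref{subsec:quoted} and come in part from preprints. The first of them is not needed if one reads ``semiample'' for ``nef'' in the hypothesis on $K_X+\Delta$. We do not prove Theorem \ref{thm:A} for non-minimal K\"ahler pairs, and we do not classify the classes which fail to be abundant.

\section{Preliminaries}

Varieties are normal and compact, boundaries are effective $\Q$-divisors, and resolutions are K\"ahler. A fibration is a surjective morphism with connected fibres.

\subsection{Classes}

A \emph{class} on a K\"ahler variety $X$ is an element of $H^2(X,\R)$ whose pullback to a resolution has type $(1,1)$. If $X$ has rational singularities, these are the Bott--Chern classes with local potentials. Positivity and products of classes are always taken on a resolution, and we often omit pullbacks from the notation. Nefness and the numerical dimension can be checked after pullback by a surjective morphism \cite{DP04}. The Hilbert polynomial does not depend on the resolution, by the Grothendieck--Riemann--Roch theorem \cite{OTT85}.

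We use three facts on a compact K\"ahler manifold of dimension $n$.
\begin{enumerate}[(N1)]
\item A nonzero product of nef classes has positive degree with respect to any K\"ahler classes \cite[Lemma 3.8]{HLL25}.
\item If $a,b$ are nef and $a-b$ is pseudoeffective, then $\nd(b)\leq\nd(a)$ \cite[Lemma 3.10]{HLL25}.
\item Let $\Theta$ be a product of $n-2$ nef classes. The form $Q(x,y)=x\cdot y\cdot\Theta$ on $H^{1,1}$ has at most one positive eigenvalue, by \cite{DN06} and continuity. So if $Q(x,x)>0$, $Q(x,y)=0$ and $Q(y,y)\geq0$, then $y\in\ker Q$.
\end{enumerate}

\subsection{Abundant classes}

The projective case of the next lemma follows from \cite[Theorem 1.2]{Leh15}.

\begin{lemma}\label{lem:descent}
Let $f\colon Y\to Z$ be a fibration between compact K\"ahler manifolds, and let $\alpha$ be a nef class on $Y$ which vanishes on a general fibre $F$. After passing to higher bimeromorphic models of $Y$ and $Z$, we have $\alpha=f^*\alpha_Z$ for a nef class $\alpha_Z$.
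\end{lemma}

\begin{proof}
We may assume that $d:=\dim Z$ and $g:=\dim F$ are positive. By flattening, we may also assume that $f$ factors through a modification $\mu\colon Y\to Y'$, where $Y'\to Z$ is equidimensional and $\alpha$ comes from $Y'$. Let $\omega$ and $\omega_Z$ be K\"ahler forms on $Y$ and $Z$ with $\int_F\omega^g=1$.

Let $T\in\alpha$ be a closed positive current. The positive current $T\wedge f^*\omega_Z^d$ has zero class, so it vanishes. By positivity, over the smooth locus of $f$ the current $T$ involves only differentials from $Z$. Being closed, it is a pullback there, necessarily of $S:=f_*(T\wedge\omega^g)$. By the support theorem, $T-f^*S$ is a vertical $\R$-divisor $E$.

Set $Q(x,y):=x\cdot y\cdot f^*\omega_Z^{d-1}\cdot\omega^{g-1}$. Let $D\subseteq Z$ be a prime divisor and let $E_i$ be the prime divisors which map onto $D$. Since $Q(\alpha,f^*D)=0$ and $\alpha$ is nef, we get $Q(E,E_i)=Q(\alpha,E_i)=0$ for all $i$. As the fibres are connected, Zariski's lemma shows that $E$ is proportional to $f^*D$ over the general point of $D$. Hence $E=f^*E_Z+E'$, where $f(E')$ has codimension at least $2$. The divisor $E'$ is $\mu$-exceptional and $\mu$-numerically trivial, so it is zero by the Negativity lemma. Set $\alpha_Z:=\{S\}+\{E_Z\}$.
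\end{proof}

Let $\alpha$ be nef. A subvariety $V$ is \emph{$\alpha$-trivial} if $\alpha$ vanishes on a resolution of $V$. If $\dim V>0$, this means that $\alpha\cdot\omega^{\dim V-1}\cdot V=0$ for a K\"ahler class $\omega$. Here subvarieties are irreducible, but need not be normal.

\begin{lemma}\label{lem:criterion}
Let $\alpha$ be a nef class on a K\"ahler variety $X$. Let $U$ be the set of points which lie on exactly one $\alpha$-trivial subvariety of codimension $\nd(\alpha)$. If $\alpha$ is abundant, then $U$ contains a dense Zariski open set. If $U$ is not of measure zero, then $\alpha$ is abundant. In particular, abundance descends to quotients by finite groups.
\end{lemma}

\begin{proof}
A big class restricts nontrivially to every subvariety of positive dimension through a general point. This gives the first claim.

For the second, we may assume that $X$ is smooth. The Barlet space of $X$ has countably many irreducible components, and they are compact \cite{Fuj78}. The number $\alpha\cdot\omega^{\dim V-1}\cdot V$ is constant on each of them. So there is a component $S$ whose members cover $X$ and whose general member is an $\alpha$-trivial subvariety of codimension $\nd(\alpha)$. By the assumption on $U$, the universal family over $S$ maps bimeromorphically to $X$. Now apply Lemma \ref{lem:descent} to a K\"ahler model of $X\dashrightarrow S$. The class $\alpha_Z$ is big because $\nd(\alpha_Z)=\dim S$.
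\end{proof}

\subsection{Restriction to fibres}

The use of the Hodge index theorem in the next proof is modelled on \cite{DS04}.

\begin{lemma}\label{lem:fibres}
Let $Y$ be a compact K\"ahler manifold of dimension $n$, and let $h\colon Y\to W$ be a fibration onto a K\"ahler variety of dimension $w$, with general fibre $F$. Let $\xi$ be a nef and big class on $W$. Let $\alpha$ be a nef class on $Y$ such that $\alpha-h^*\xi$ is pseudoeffective, and set $\nu:=\nd(\alpha)$.
\begin{enumerate}[\normalfont (a)]
\item We have $\nd(\alpha|_F)=\nu-w$.
\item There is $c>0$ such that $\int_Y\alpha^\nu\Phi(Y)=c\int_F\alpha^{\nu-w}\Phi(F)$ for all $\Phi$.
\item If $\xi$ is K\"ahler and $\alpha|_F$ is abundant for general $F$, then $\alpha$ is abundant.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $b:=h^*\xi$, so that $b^w$ is a positive multiple of $\{F\}$. By (N2) we have $\nd(\alpha+b)=\nu$. Hence $w\leq\nu$, and all monomials of degree $\nu+1$ in $\alpha$ and $b$ vanish.

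For (a), it remains to show that $b^i\alpha^{\nu-i}\neq0$ for $0\leq i\leq w$. Assume that this holds for some $i<w$ and fails for $i+1$. Let $j$ be maximal with $b^{i+1}\alpha^j\neq0$, so that $j\leq\nu-i-2$. Let $\omega$ be a K\"ahler class, and apply (N3) with $\Theta=b^i\alpha^j\omega^{n-i-j-2}$. We have $Q(\alpha,\alpha)>0$, $Q(\alpha,b)=0$ and $Q(b,b)\geq0$, hence $b\in\ker Q$. This contradicts $Q(b,\omega)>0$.

For (b), we may assume that $\nu<n$ and that $\Phi$ is homogeneous of degree $n-\nu$. Let $M$ be the complete flag bundle of $T_Y$, set $r:=\dim M-\nu$, and let $\omega_1,\dots,\omega_r$ be K\"ahler classes on $M$. Fix $0\leq i<w$, set $\theta:=b^i\alpha^{\nu-i-1}$, and define $c_i>0$ by
\[
(\alpha-c_ib)\cdot\theta\cdot\omega_1\cdots\omega_r=0.
\]
By (N3) for $\Theta=\theta\,\omega_2\cdots\omega_r$ and $x=\omega_1$, we have $\alpha-c_ib\in\ker Q$. Thus $c_i$ does not depend on $\omega_1$, and by symmetry it depends on none of the $\omega_l$. So $(\alpha-c_ib)\theta$ annihilates every product of $r$ classes on $M$. By the splitting principle, it annihilates $\Phi(Y)\,\omega_1^{\dim M-n}$, and hence $(\alpha-c_ib)\,\theta\,\Phi(Y)=0$. Therefore $\alpha^\nu\Phi(Y)$ is a fixed positive multiple of $b^w\alpha^{\nu-w}\Phi(Y)$. We conclude since $F$ has trivial normal bundle.

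For (c), choose a closed positive current in $\alpha-b$. An $\alpha$-trivial subvariety through a point where its potential is finite is $b$-trivial, so it lies in a fibre of $h$. The claim now follows from (a), Fubini's theorem and Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Nef reduction}\label{subsec:nefred}

Let $X$ be projective and let $\alpha\in N^1(X)_\R$ be nef. There is an almost holomorphic fibration $X\dashrightarrow Z$, the \emph{nef reduction}, whose general fibres are $\alpha$-trivial and which contracts every $\alpha$-trivial curve through a very general point. This is \cite[Theorem 2.1]{BCE02}, whose proof applies to real classes. By Lemma \ref{lem:descent}, we may take $Z$ smooth and projective, with $\alpha=f^*\alpha_Z$ on a resolution $f\colon Y\to Z$. Here $\alpha_Z\in N^1(Z)_\R$ by the projection formula, and $\alpha_Z$ is positive on every curve through a very general point. We have $\dim Z\geq\nd(\alpha)$, and $\alpha$ is abundant if equality holds.

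\begin{lemma}\label{lem:seshadri}
Assume that $\dim Z>0$. Let $H$ be an ample class on $Z$ and let $s_j\to\infty$ be positive numbers. Then there are ample $\Q$-divisors $H_j$ such that $s_j\alpha_Z+H-H_j$ is ample, and such that the Seshadri constants of $H_j$ at a very general point tend to infinity.
\end{lemma}

\begin{proof}
Choose $H_j$ such that $s_j\alpha_Z+H-H_j$ and $H_j-s_j\alpha_Z-\frac12H$ are ample. If $V$ is a subvariety of dimension $r>0$ through a very general point, then
\[
H_j^r\cdot V\geq(H/2)^r\cdot V+s_j\,\alpha_Z\cdot(H/2)^{r-1}\cdot V,
\]
and both summands are positive. Subvarieties of bounded degree lie in finitely many homology classes. Hence the right hand side tends to infinity uniformly in $V$. By \cite[Theorem 3.1]{EKL95}, if $H_j^r\cdot V\geq(ra)^r$ for all such $V$, then the Seshadri constant of $H_j$ at a very general point is at least $a$.
\end{proof}

\subsection{Three quoted theorems}\label{subsec:quoted}

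The first is the Ohsawa--Takegoshi theorem, in the form of \cite[Theorem 3.1]{Siu02}.

\begin{theorem}\label{thm:OT}
Let $\tau\colon\sY\to\mathbb D$ be a holomorphic submersion from a manifold to the unit disc, with central fibre $\sY_0$. Assume that $\sY$ becomes Stein after removing a hypersurface which contains no component of $\sY_0$. Let $\mathcal N$ be a line bundle on $\sY$ with a psh weight $\varphi$. If $u\in H^0(\sY_0,K_{\sY_0}+\mathcal N)$ satisfies $\int_{\sY_0}|u|^2e^{-\varphi}<\infty$, then $u\wedge d\tau$ extends to $U\in H^0(\sY,K_\sY+\mathcal N)$ with $\int_\sY|U|^2e^{-\varphi}<\infty$.
\end{theorem}

The other two are used only in Sections \ref{sec:CY} and \ref{sec:main}. The next one is \cite[Theorem A]{BGL22} for $\Delta=0$, and \cite[Corollary 1.4]{MWWZ} in general.

\begin{theorem}\label{thm:BB}
Let $(X,\Delta)$ be a compact K\"ahler klt pair with $\{K_X+\Delta\}=0$. Then a finite quasi-\'etale cover of $(X,\Delta)$ is the product of a rationally connected klt pair, a complex torus, strict Calabi--Yau varieties and irreducible holomorphic symplectic varieties.
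\end{theorem}

The last one is proved in \cite{OAIb} assuming logarithmic Iitaka subadditivity, which is proved in \cite{OAIc}.

\begin{theorem}\label{thm:abundance}
If $(X,\Delta)$ is a compact K\"ahler klt pair and $K_X+\Delta$ is nef, then $K_X+\Delta$ is semiample.
\end{theorem}

\section{Leading terms of sections}\label{sec:leading}

In this section, we determine almost all leading terms of sections of certain ample line bundles along a fibre. We keep track of a finite group, which is needed in Section \ref{sec:CY}.

\subsection{The convex body}\label{subsec:setup}

Let a finite group $\Gamma$ act on a projective klt pair $(X,\Delta)$, and let $\pi\colon Y\to X$ be an equivariant log resolution. Write
\[
K_Y+\Delta_Y\sim_\Q\pi^*(K_X+\Delta)+E,
\]
where $\Delta_Y$ has coefficients in $[0,1)$, and $E\geq0$ is integral and exceptional. Let $f\colon Y\to Z$ be a $\Gamma$-invariant surjective morphism to a projective manifold of dimension $d\geq1$. Assume that $\Gamma$ permutes the components of a general fibre transitively.

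Fix a general point $o\in Z$ and set $G:=f^{-1}(o)$. Then $G$ is smooth, no component of $G$ lies in the support of $\Delta_Y+E$, and $(G,\Delta_Y|_G)$ is klt. Choose an affine neighbourhood $Z^\circ$ of $o$ over which $f$ is smooth, with an \'etale map $z=(z_1,\dots,z_d)\colon Z^\circ\to\C^d$ such that $z^{-1}(0)=\{o\}$. We view the $z_i$ as functions on $Y^\circ:=f^{-1}(Z^\circ)$.

Order $\N^d$ first by total degree and then lexicographically. Near $G$, let $\mathcal I_\gamma$ and $\mathcal I_\gamma^+$ be the ideals generated by the monomials $z^{\gamma'}$ with $\gamma'\succeq\gamma$ and $\gamma'\succ\gamma$, respectively. Then $\mathcal I_\gamma/\mathcal I_\gamma^+=z^\gamma\sO_G$. So each nonzero section of a line bundle $L$ on $Y$ has a \emph{leading term} $z^\gamma u$, with $0\neq u\in H^0(G,L)$.

Let $L$ be the pullback of an ample line bundle on $X/\Gamma$. Let $V_\gamma(L)\subseteq H^0(G,L)$ be the image of the space of global sections of $L$ which lie in $\mathcal I_\gamma$. As $\Gamma$-modules,
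\begin{equation}\label{eq:graded}
H^0(X,L)\simeq\bigoplus_{\gamma\in\N^d}V_\gamma(L).
\end{equation}

\begin{definition}
The \emph{body} $\sB(L)\subseteq\R^d$ is the closed convex hull of the points $\gamma/k$ with $k\geq1$ and $V_\gamma(kL)\neq0$. An exponent $\gamma$ is \emph{full} if $V_\gamma(L)=H^0(G,L)$. The set of full exponents is denoted by $\Lambda(L)$.
\end{definition}

If $V_\gamma(kL)\neq0$, then its general element is nonzero on every component of $G$, since this space is $\Gamma$-stable. Multiplying sections with such leading coefficients gives $\sB(mL)=m\sB(L)$. The body contains $0$. It is compact, because sections of $kL$ vanish to order $O(k)$ along $G$.

There is a number $0<\lambda\leq1$, depending only on $(G,\Delta_Y|_G)$ and $L|_G$, such that
\begin{equation}\label{eq:lambda}
\big(G,\Delta_Y|_G+\tfrac\lambda kD\big)\text{ is klt for every $k\geq1$ and every divisor }D\in\big|kL|_G\big|.
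\end{equation}
Indeed, the multiplicities of $\frac1kD$ are bounded, so this follows from Skoda's lemma and H\"older's inequality.

\subsection{An extension lemma}

Set $\one:=(1,\dots,1)$.

\begin{lemma}\label{lem:extension}
Assume that $L|_G$ is globally generated. Let $0<\eta<1$, and assume that the class of $\pi^*(\eta L-K_X-\Delta)$ contains a closed positive current whose potentials restrict to locally bounded functions on $G$. Let $C$ be the convex hull of $\Lambda(L)\cup\{0\}$. If $\gamma\in\Z^d$ and $\gamma+\one$ lies in the interior of
\[
(1-\eta)\big((1-\lambda)C+\lambda\sB(L)\big),
\]
then $\gamma$ is full.
\end{lemma}

\begin{proof}
Note that $\gamma\in\N^d$, since the displayed set lies in $\R_{\geq0}^d$. Fix a nonzero $u\in H^0(G,L)$. We construct a section of $L$ with leading term $z^\gamma u$.

\medskip

\emph{Step 1.} In this step we define a degeneration. For some $k$, choose finitely many sections $s_i$ of $kL$, with leading terms $z^{\gamma_i}u_i$, such that each $u_i$ is nonzero on every component of $G$, and such that $\gamma+\one$ lies in the interior of
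\[
K:=(1-\eta)\big((1-\lambda)C+\lambda\operatorname{conv}\{\gamma_i/k\}\big).
\]
For each $\delta\in\Lambda(L)$, choose sections $s_{\delta,l}$ of $L$ with leading exponent $\delta$ whose leading coefficients form a basis of $H^0(G,L)$.

Let $D$ bound the degrees of $\gamma$ and of all $\gamma_i$ and $\delta$. Set $w_a:=w_0+(D+1)^{d-a}$ for $1\leq a\leq d$, where $w_0$ is a large integer. Then the order between two distinct exponents, one of which has degree at most $D$, is the strict order of their scalar products with $w=(w_1,\dots,w_d)$. Consider the manifold
\[
\sY:=\{(y,\xi,\tau)\in Y^\circ\times\C^d\times\mathbb D\mid z_a(y)=\tau^{w_a}\xi_a\text{ for all }a\},
\]
with its projection $p\colon\sY\to Y$. The function $\tau$ is a submersion, its central fibre is $\sY_0=G\times\C^d$, and $\sY\setminus\sY_0=Y^\circ\times\mathbb D^*$. The complement of the preimage of a general hyperplane section of $Y$ is Stein. The map $\theta\mapsto\tau^{-w\cdot\one}p^*\theta\wedge d\tau$ identifies $p^*K_Y$ with $K_\sY$.

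Let $\gamma'$ have degree at most $D$. By Taylor expansion along $G$, a section $s$ has leading term $z^{\gamma'}u'$ if and only if $\tau^{-w\cdot\gamma'}p^*s$ is holomorphic on $\sY$ and restricts to $\xi^{\gamma'}u'$ on $\sY_0$.

\medskip

\emph{Step 2.} In this step we construct a weight. Set $\mathcal N:=\pi^*L+E-K_Y$, so that
\[
\mathcal N\equiv\pi^*(\eta L-K_X-\Delta)+\Delta_Y+(1-\eta)\pi^*L.
\]
Let $\varphi_0$ be a weight on $\mathcal N-\Delta_Y-(1-\eta)\pi^*L$ whose curvature is the given current. Let $\varphi_\Delta$ be the singular weight defined by $\Delta_Y$, and let $\varphi_L$ be a smooth psh weight on $\pi^*L$. The formulas
\[
\varphi_1:=\log\Big(e^{\varphi_L}+\sum_{\delta,l}|\tau^{-w\cdot\delta}s_{\delta,l}|^2\Big),\qquad
\varphi_2:=\frac1k\log\sum_i|\tau^{-w\cdot\gamma_i}s_i|^2
\]
define psh weights on $L$, both over $\sY$ and over $Y\times\mathbb D^*$. Hence
\[
\varphi:=\varphi_0+\varphi_\Delta+(1-\eta)\big((1-\lambda)\varphi_1+\lambda\varphi_2\big)
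\]
is a psh weight on $\mathcal N$ over both spaces.

Since $L|_G$ is globally generated, on $\sY_0$ we have, for some $c>0$,
\[
e^{\varphi_1}\geq c\,e^{\varphi_L}\max_{\delta\in\Lambda(L)\cup\{0\}}|\xi^\delta|^2,\qquad
e^{k\varphi_2}\geq\min_i|u_i|^2\cdot\max_i|\xi^{\gamma_i}|^2.
\]
Let $s_E$ be the canonical section of $E$ and let $h_K$ be the support function of $K$. In the variables $x_a=\log|\xi_a|^2$, the integral $\int_{\sY_0}|\xi^\gamma us_E|^2e^{-\varphi}$ is at most a constant times
\[
\sum_i\int_G|u_i|^{-2\lambda(1-\eta)/k}e^{-\varphi_\Delta}\cdot\int_{\R^d}e^{(\gamma+\one)\cdot x-h_K(x)}\,dx,
\]
where we use smooth metrics and a smooth volume form on $G$. The integrals over $G$ are finite by \eqref{eq:lambda}. The last integral is finite since $\gamma+\one$ is an interior point of $K$.

\medskip

\emph{Step 3.} By Theorem \ref{thm:OT}, the section $\xi^\gamma us_E$ extends to a section $U$ of $K_\sY+p^*\mathcal N=p^*(\pi^*L+E)$ which is square integrable with respect to $\varphi$. The weight $\varphi$ is locally bounded above on $Y\times\mathbb D^*$. So $U$ is locally square integrable there, and it extends holomorphically from $Y^\circ\times\mathbb D^*$ to $Y\times\mathbb D^*$. Since $E$ is exceptional, we may write
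\[
U=\sum_{b\in\Z}\tau^b\,U_b\,s_E\quad\text{with }U_b\in H^0(X,L).
\]
Set $\ell:=w\cdot\gamma$, and average $\zeta^\ell\,U\big(y,(\zeta^{-w_a}\xi_a)_a,\zeta\tau\big)$ over $|\zeta|=1$. The average is holomorphic on $\sY$, it equals $\tau^{-\ell}U_{-\ell}s_E$, and it restricts to $\xi^\gamma us_E$ on $\sY_0$. As $s_E$ vanishes identically on no component of $\sY_0$, the section $\tau^{-\ell}U_{-\ell}$ is holomorphic and restricts to $\xi^\gamma u$. By Step 1, $U_{-\ell}$ has leading term $z^\gamma u$.
\end{proof}

\subsection{Almost all exponents are full}

Let $\sB_j\subseteq\R^d$ be convex bodies whose inradii tend to infinity. For each $\eps>0$, the body $\eps\sB_j$ eventually contains a unit cube. Comparing lattice points with unit cubes, we get for fixed $a>0$, uniformly in $x\in\R^d$,
\begin{equation}\label{eq:count}
\#\big((x+a\sB_j)\cap\Z^d\big)=\big(a^d+o(1)\big)\vol\sB_j.
\end{equation}

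\begin{proposition}\label{prop:full}
Let $L_j$ be pullbacks of ample line bundles on $X/\Gamma$, and set $\sB_j:=\sB(L_j)$. Assume that:
\begin{enumerate}[\normalfont (i)]
\item $L_j|_G$ is globally generated and independent of $j$,
\item for each $0<\eta<1$, a current as in Lemma \ref{lem:extension} exists for $L_j$ when $j\gg0$,
\item the inradii of $\sB_j$ tend to infinity.
\end{enumerate}
Let $0<\eps<1$ and $r>0$. Then for $j\gg0$ there is a translate $K_j$ of $(1-\eps)\sB_j$ such that every lattice point within distance $r$ of $K_j$ belongs to $\Lambda(L_j)$.
\end{proposition}

\begin{proof}
We may assume that $r\geq\sqrt d$. By (i), the number $\lambda$ in \eqref{eq:lambda} is independent of $j$. Set $\eta:=\eps\lambda/2$. Take $j$ so large that Lemma \ref{lem:extension} applies and that $\eta\sB_j$ contains a ball of radius $r+1$. Let $C$ be as in that lemma, and let $c$ be the largest number such that $C$ contains a translate of $c\sB_j$. Then $0\leq c\leq1$, since $0\in C\subseteq\sB_j$. Set
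\[
c':=(1-\eta)\big((1-\lambda)c+\lambda\big)-\eta\geq(1-\lambda)c+\lambda(1-\eps)>0.
\]
The set displayed in Lemma \ref{lem:extension} contains a translate of $c'\sB_j+\eta\sB_j$. So there is a translate $K'$ of $c'\sB_j$ such that all lattice points within distance $r$ of $K'$ are full. Each point of $K'$ is a convex combination of such lattice points, hence $K'\subseteq C$ and $c\geq c'$. The inequality above now gives first $c\geq1-\eps$, and then $c'\geq1-\eps$.
\end{proof}

\section{The product formula}

In this section we prove Theorem \ref{thm:C}, starting with an equivariant form of its first part.

Let $(X,\Delta)$ and $\alpha\neq0$ be as in Theorem \ref{thm:C}, and set $n:=\dim X$. Let a finite group $\Gamma$ act on $(X,\Delta)$ and fix $\alpha$. Then $\alpha$ is a class on $\overline X:=X/\Gamma$. Let $\overline Y\to Z$ be a model of its nef reduction as in \S\ref{subsec:nefred}, and set $d:=\dim Z$. Choose an equivariant log resolution $Y$ of $(X,\Delta)$ which maps to $\overline Y$. We are then in the setting of \S\ref{subsec:setup}. Let $A$ be a very ample divisor on $\overline X$.

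For a finite-dimensional representation $R$ of $\Gamma$, let $\chi_R$ be the polynomial on $N^1(\overline X)_\R$ whose value on a line bundle $L$ is
\[
\chi_R(L)=\sum_i(-1)^i\dim\big(H^i(X,L)\otimes R\big)^\Gamma.
\]
This is the Hilbert polynomial of a coherent sheaf on $\overline X$. By \cite[\S18.3]{Ful98}, it is a sum of intersection numbers with rational cycles, and these lift to $Y$. So $\chi_R(\xi+t\alpha)$ has degree at most $\nu$ in $t$ for every $\xi$. Let $q_R(m)$ be the coefficient of $t^\nu$ in $\chi_R(mA+t\alpha)$.

\begin{theorem}\label{thm:equivariant}
For almost every fibre $G$ of $f\colon Y\to Z$ there is $v>0$ such that for every $R$ and all $m\gg0$ we have
\[
q_R(m)=v\,m^{d-\nu}\dim\big(H^0(G,mA)\otimes R\big)^\Gamma.
\]
In particular, if $\alpha$ is not abundant, then $\chi_R(t\alpha)$ has degree less than $\nu$ for every $R$.
\end{theorem}

\begin{proof}
\emph{Step 1.} In this step we choose line bundles $L_j$. Consider the Cartier divisors on $\overline X$ whose pullback to $\overline Y$ is linearly equivalent to a pullback from $Z$. Since $\overline X$ has rational singularities, we have $\operatorname{Pic}^0(\overline X)=\operatorname{Pic}^0(\overline Y)$. Hence these divisors span the rational subspace $N^1(\overline X)_\R\cap N^1(Z)_\R$ of $N^1(\overline Y)_\R$, which contains $\alpha$. By Dirichlet's approximation theorem, there are such divisors $D_j$ and integers $s_j\to\infty$ with
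\[
\delta_j:=\{D_j\}-s_j\alpha\longrightarrow0.
\]
We may assume that $\frac12A+\delta_j$ is ample for all $j$. Set $L_j:=A+D_j$ and $\sB_j:=\sB(L_j)$. Then $L_j-\frac12A$ is ample, and $L_j|_G\simeq A|_G$ equivariantly.

\medskip

\emph{Step 2.} We check that Proposition \ref{prop:full} applies to the sequence $(mL_j)_j$ for each $m\geq1$. Condition (i) is clear.

For (ii), note that $\eta mL_j-\alpha$ is ample for $j\gg0$, and that
\[
\eta mL_j-K_X-\Delta\equiv(\eta mL_j-\alpha)+\beta.
\]
If $\beta$ is nef, this class is ample and we are done. Otherwise, fix closed positive currents $T\in\pi^*\beta$ and $T'\in\pi^*\{K_X+\Delta\}$. For almost every $G$, both can be restricted to each component of $G$. The sum of the restrictions has class $\alpha|_G=0$, so $T|_G=0$. Thus the potentials of $T$ are pluriharmonic on $G$, and (ii) follows.

For (iii), choose an ample class $H$ on $Z$ such that $\frac12A-f^*H$ is big on $Y$. Let $H_j$ be as in Lemma \ref{lem:seshadri}, and take $o$ very general. Then the Seshadri constant of $H_j$ at $o$ exceeds some $r_j$, with $r_j\to\infty$. The $\Q$-divisor $L_j-f^*H_j$ is big. So for $k$ large and divisible, $k(L_j-f^*H_j)$ has a nonzero section, with leading exponent $\gamma_0$, say. Moreover, $kH_j$ separates jets of order $\lceil kr_j\rceil$ at $o$ by \cite[Theorem 5.1.17]{Laz04}. Multiplying sections, we get $V_{\gamma_0+\gamma}(kL_j)\neq0$ for all $\gamma$ of degree at most $\lceil kr_j\rceil$. Hence $\sB_j$ contains a translate of $r_j$ times the standard simplex.

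\medskip

\emph{Step 3.} Set $h_R(m):=\dim(H^0(G,mA)\otimes R)^\Gamma$. All $\gamma$ with $V_\gamma(mL_j)\neq0$ lie in $m\sB_j$. So \eqref{eq:graded}, \eqref{eq:count} and Proposition \ref{prop:full} give, for fixed $m$ and $j\to\infty$,
\[
\dim\big(H^0(X,mL_j)\otimes R\big)^\Gamma=\big(m^dh_R(m)+o(1)\big)\vol\sB_j.
\]
By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}, there is $m_0$, independent of $j$, such that for $m\geq m_0$ the left hand side equals
\[
\chi_R(mA+m\delta_j+ms_j\alpha)=\big(m^\nu q_R(m)+o(1)\big)s_j^\nu.
\]
If $R$ is trivial and $m\gg0$, then $h_R(m)>0$, and $q_R(m)>0$ because $\alpha^\nu\cdot A^{n-\nu}>0$. Therefore the limit
\begin{equation}\label{eq:v}
v:=\lim_{j\to\infty}s_j^{-\nu}\vol\sB_j
\end{equation}
exists and is positive, and the formula follows for every $R$.

Finally, $h_R(m)$ is a polynomial for $m\gg0$. If $\alpha$ is not abundant, then $d>\nu$, and so $q_R(0)=0$.
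\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\alpha\neq0$ and that $A$ is very ample. The first formula is Theorem \ref{thm:equivariant} for the trivial group, with $c=\nu!\,v$. The last assertion follows from the two formulas by setting $m=0$. It remains to prove the second formula, so assume that $X$ is smooth. We keep the notation of the previous proof. Since the nef reduction is almost holomorphic, leading terms may be computed on $X$, and we now regard $G$ as a connected submanifold of $X$.

\medskip

\emph{Step 1.} Near $G$, let $\sE\supseteq\Omega^1_X$ be the sheaf of forms with logarithmic poles along $z_1\cdots z_d=0$. Then $\sE|_G=\Omega_G^1\oplus\bigoplus_a\sO_G\frac{dz_a}{z_a}$. For $k\geq1$, the filtration by the sheaves $\mathcal I_\gamma\,\sE^{\otimes k}$ defines spaces of leading coefficients $V^k_\gamma(L)\subseteq H^0(G,\sE^{\otimes k}\otimes L)$. As modules over the symmetric group,
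\[
H^0\big(X,(\Omega_X^1)^{\otimes k}\otimes L\big)\simeq\bigoplus_\gamma V_\gamma^k(L).
\]

If $s,s'\in H^0(X,L_j)$ have leading terms $z^\gamma u$ and $z^{\gamma'}u'$, then the twisted form $s\,ds'-s'ds$ shows that
\[
u\,du'-u'du+uu'\sum_a(\gamma'_a-\gamma_a)\frac{dz_a}{z_a}\in V^1_{\gamma+\gamma'}(2L_j).
\]
Let $W\subseteq H^0(G,\sE\otimes2A)$ be the span of all $u\,du'-u'du$ and $uu'\frac{dz_a}{z_a}$, for $u,u'\in H^0(G,A)$. It generates $\sE|_G\otimes2A$, as $A$ is very ample. Call $\mu\in\Z^d$ \emph{inner} if $\mu$ and its $2d$ neighbours lie in $\Lambda(L_j)$. Taking $(\gamma,\gamma')=(\mu,\mu)$ and $(\mu-e_a,\mu+e_a)$, we obtain
\begin{equation}\label{eq:inner}
W\subseteq V^1_{2\mu}(2L_j)\quad\text{for every inner }\mu.
\end{equation}

Fix $k$, and fix $m>2k$ so large that the map
\[
W^{\otimes k}\otimes H^0\big(G,(m-2k)A\big)\to H^0(G,\sE^{\otimes k}\otimes mA)
\]
is surjective. Fix a rational $0<\eps<1$ and let $j\gg0$. Proposition \ref{prop:full}, with $r=2k\sqrt d+1$, gives translates $K'$ of $(1-\eps)\sB_j$ for $L_j$, and $K''$ of $(1-\eps)(m-2k)\sB_j$ for $(m-2k)L_j$.

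\medskip

\emph{Step 2.} We first bound the spaces $V^k_\gamma(mL_j)$ from below. Let $\gamma=2kx'+x''$ be a lattice point with $x'\in K'$ and $x''\in K''$. A lattice point $\mu$ within distance $\sqrt d$ of $x'$ is inner, and $\gamma-2k\mu\in\Lambda((m-2k)L_j)$. By \eqref{eq:inner}, we get
\[
V^k_\gamma(mL_j)=H^0(G,\sE^{\otimes k}\otimes mA)
\]
for all lattice points $\gamma$ of $2kK'+K''$, which is a translate of $(1-\eps)m\sB_j$.

\medskip

\emph{Step 3.} Now assume only that $V^k_\gamma(mL_j)\neq0$. Set $N:=2k(n-1)$ and let $\mu$ be inner. By \eqref{eq:inner}, the space $V^{k(n-1)}_{N\mu}(NL_j)$ generates $\sE^{\otimes k(n-1)}|_G\otimes NA$. Taking wedge products in each of the $k$ factors, we find a section of $kK_X+(m+N)L_j$ with leading exponent $\gamma+N\mu-k\one$.

The $\Q$-divisor $\eps L_j-kK_X\equiv(\eps L_j-k\alpha)+k(\beta+\Delta)$ is big. Multiply a power of our section by a fixed nonzero section of a multiple of this divisor. This gives $y\in\R^d$, independent of $\gamma$ and $\mu$, such that
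\[
\gamma+N\mu+y\in(m+N+\eps)\sB_j.
\]
The convex hull of the inner points contains $K'$, hence $\gamma+y+NK'\subseteq(m+N+\eps)\sB_j$. Comparing support functions, we see that all such $\gamma$ lie in one translate of $(m+(N+1)\eps)\sB_j$.

\medskip

\emph{Step 4.} Let $\mathbb S$ be a tensor product of exterior powers of total degree $k$. It is the image of an idempotent in the group algebra of the symmetric group. As $\eps$ is arbitrary, Steps 2 and 3 together with \eqref{eq:count} give
\[
h^0(X,\mathbb S\Omega_X^1\otimes mL_j)=\big(m^d\,h^0(G,\mathbb S\sE\otimes mA)+o(1)\big)\vol\sB_j.
\]
By Fujita vanishing, Riemann--Roch and \eqref{eq:v}, the second formula holds for $\Phi=\ch(\mathbb S\Omega^1)\td$ and $m\gg0$, hence for all $m$. For $k=0$ this is the first formula.

The span of the classes $\ch(\mathbb S\Omega^1)$ is a ring. In terms of the Chern roots $x_i$, it contains the elementary symmetric functions of the $1-e^{-x_i}$, whose lowest terms are the Chern classes. So modulo terms of degree greater than $n$, it contains every polynomial in the Chern classes. Since $\td$ is invertible, the formula holds for all $\Phi$.
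\end{proof}

\section{Calabi--Yau pairs}\label{sec:CY}

In this section we pass to transcendental classes, and prove the following.

\begin{theorem}\label{thm:CY}
Let $(X,\Delta)$ be a compact K\"ahler klt pair with $\{K_X+\Delta\}=0$. Let $\alpha$ be a nef class on $X$ which satisfies condition {\normalfont(a)} or {\normalfont(b)} of Theorem \ref{thm:A}. Then $\alpha$ is abundant.
\end{theorem}

Euler characteristics are not multiplicative under quasi-\'etale covers, as pointed out in \cite[Remark 7.8]{HLL25}. So we cannot simply replace $X$ by a product, and we need an equivariant decomposition.

\begin{lemma}\label{lem:galois}
There is a quasi-\'etale Galois cover $X'=P\times T\times\prod_iH_i\to X$ with the following properties. The factor $T$ is a torus, the $H_i$ are irreducible symplectic, and $H^1(P,\sO_P)=H^2(P,\sO_P)=0$. The boundary on $X'$ comes from a boundary $\Delta_P$ on $P$. The Galois group acts factor by factor, up to permuting the $H_i$.
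\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:BB} with the rationally connected factor of the least possible dimension. Then all quasi-\'etale covers of that factor are rationally connected. Let $P$ be its product with the strict Calabi--Yau factors of dimension at least $3$. This gives a cover $X'$ of the required shape, which need not be Galois. Every quasi-\'etale cover of a product is dominated by a product of such covers. So no quasi-\'etale cover $P'$ of $P$ has nonzero reflexive $1$-forms or $2$-forms. Then $P'$ is projective, and $\operatorname{Aut}^0(P',\Delta_{P'})$ is linear. This group is also an abelian variety \cite[Proposition 4.6]{Amb05}, so $P'$ has no nonzero vector field tangent to the boundary.

Let $X''\to X$ be the Galois closure of $X'$. The factors define foliations $\mathcal P$, $\mathcal T$ and $\mathcal H_i$ on $X''$; set $\mathcal H:=\bigoplus\mathcal H_i$. Let $g$ be in the Galois group. It preserves $\mathcal P$, the common kernel of all reflexive $1$-forms and $2$-forms. So $g(\mathcal T\oplus\mathcal H)$ is the graph of a map $\mathcal T\oplus\mathcal H\to\mathcal P$, and it is tangent to the boundary. On a general leaf of $\mathcal P$ the source of this map is trivial, so the map is zero by the previous paragraph. Inside $\mathcal T\oplus\mathcal H$, the global sections generate $\mathcal T$, and the $1$-forms cut out $\mathcal H$. The $\mathcal H_i$ are the minimal nonzero kernels of restrictions of $2$-forms to $\mathcal H$. Thus $g$ preserves $\mathcal T$ and permutes the $\mathcal H_i$.

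Let $\Pi''\subseteq\pi_1(X_{\mathrm{reg}})$ be the normal subgroup defining $X''$. Intersect it with the fundamental groups of the smooth loci of the factors of $X'$. These intersections are normal in $\Pi''$, and they are the images of the fundamental groups of general leaves. So $\pi_1(X_{\mathrm{reg}})$ permutes them. Their product is a normal subgroup of finite index, and it defines the desired cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Write $X=X'/\Gamma$ as in Lemma \ref{lem:galois}, and set $n:=\dim X$. In case (b) the cover is \'etale, so we may assume that $\Gamma$ is trivial. In case (a), let $\Phi$ be the Todd polynomial of degree $n-\nu$. In both cases we may take $\Phi$ homogeneous of degree $n-\nu$, and
\begin{equation}\label{eq:nonzero}
\alpha^\nu\cdot\Phi(Y)\neq0,
\end{equation}
where $Y\to X$ is the functorial resolution \cite{Wlo09}.

Only the factor $T$ has nonzero first cohomology. So by the K\"unneth formula, $\alpha$ is a sum of nef classes from the factors, and the numerical dimensions add up.

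\medskip

\emph{Step 1.} In this step we treat the torus. The component $\alpha_T$ is a $\Gamma$-invariant semipositive hermitian form on the Lie algebra $\mathfrak t$ of $T$. Let $\Gamma_1$ be the kernel of the linear action of $\Gamma$ on $\mathfrak t/\ker\alpha_T$. Write $\mathfrak t=\mathfrak t_0\oplus\mathfrak t_1$, where $\mathfrak t_1$ is the fixed part of $\Gamma_1$ and $\mathfrak t_0$ is the sum of the other isotypic components. Both summands are rational and $\Gamma$-stable, and $\mathfrak t_0\subseteq\ker\alpha_T$. After passing to an isogeny and replacing $\Gamma$ by the group of all lifts, we may assume that $T=T_0\times T_1$ equivariantly. Then $\alpha_T$ comes from a form $\alpha_1$ on $T_1$, of rank $r$, say. We claim that $r=\dim T_1$.

Assume that $r<\dim T_1$. Write $X'=T_1\times M$ and $\alpha=\alpha_1+\alpha_M$, so that $\alpha^\nu=\binom\nu r\alpha_1^r\alpha_M^{\nu-r}$. Let $\Gamma_0$ be the kernel of the action on $T_1$, and let $\Sigma\subseteq T_1$ be the locus where $\Gamma/\Gamma_0$ does not act freely. Let $D\subseteq Y$ be the preimage of $\Sigma/\Gamma$.

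By functoriality, $Y\setminus D$ has the finite \'etale cover $(T_1\setminus\Sigma)\times\widetilde M$, where $\widetilde M$ resolves $M/\Gamma_0$. On this cover, the class $\theta:=\alpha_M^{\nu-r}\Phi(Y)$ comes from $\widetilde M$. It has degree $2(n-r)>2\dim\widetilde M$, so it vanishes there, and hence on $Y\setminus D$. Thus $\theta$ is Poincar\'e dual to a class from $H_{2r}(D,\R)$.

A nontrivial element of $\Gamma/\Gamma_0$ with a fixed point acts nontrivially on $\mathfrak t_1$, hence also on $\mathfrak t/\ker\alpha_T$. So $\alpha_1$ has rank less than $r$ on its fixed locus. Therefore the form $\alpha_1^r$ vanishes on each of the finitely many translated subtori which make up $\Sigma$. Its class is then zero on $\Sigma$, on $\Sigma/\Gamma$ and on $D$. We get $\alpha_1^r\cdot\theta=0$, which contradicts \eqref{eq:nonzero}.

\medskip

\emph{Step 2.} Let $H$ be the product of the $H_i$ in one $\Gamma$-orbit, and assume that $H$ has a nonzero invariant reflexive $2$-form $\sigma$. Then $\sigma$ is symplectic, and it is unique up to a scalar. We claim that the component $\alpha_H$ is zero or big. The argument is an infinitesimal version of Fujiki's relations \cite{Fuj87}.

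Set $2m:=\dim H$ and $r:=\nd(\alpha_H)$, and assume that $0<r<2m$. Write $X'=H\times M$ and $\alpha=\alpha_H+\alpha_M$. By differentiating local potentials, we view $\alpha_H$ and $\alpha_M$ as invariant elements of $H^1(H,\Omega_H^{[1]})$ and $H^1(M,\Omega_M^{[1]})$. Since $\sigma$ identifies $T_H$ with $\Omega_H^{[1]}$, there is an invariant $\kappa\in H^1(H,T_H)$ such that the contraction $\iota$ with $\kappa$ satisfies $\iota\sigma=\alpha_H$. On $X'$ we have $\iota\alpha_M=0$. Moreover, $\iota\alpha_H=a\overline\sigma$ for some $a\in\C$, since $\overline\sigma$ spans $H^2(H,\sO_H)^\Gamma$.

These classes and relations descend to $X$, since $X'\to X$ is quasi-\'etale. Reflexive forms and vector fields lift to functorial resolutions \cite{KS21,GKK10}. So the relations hold on $Y$, and those on $H$ hold on its functorial resolution $\widetilde H$. On both manifolds $\iota$ is a derivation of Dolbeault cohomology of bidegree $(-1,1)$. It annihilates the Chern classes, because the tangent bundle extends to the first order deformation given by $\kappa$.

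On $\widetilde H$, set $I_j:=(\sigma\overline\sigma)^j\alpha_H^{2m-2j}$. For $0\leq j<m$, the class $\sigma^{j+1}\overline\sigma^j\alpha_H^{2m-2j-1}$ has type $(2m+1,2m-1)$, so it is zero. Applying $\iota$ gives
\[
(j+1)I_j+(2m-2j-1)\,a\,I_{j+1}=0.
\]
As $I_0=0$ and $I_m\neq0$, we get $a=0$. Hence on $Y$ we have
\[
\alpha_H^r\,\alpha_M^{\nu-r}\,\Phi(Y)=\iota\big(\sigma\,\alpha_H^{r-1}\alpha_M^{\nu-r}\,\Phi(Y)\big)=0,
\]
because the class in brackets has type $(n+1,n-1)$. This contradicts \eqref{eq:nonzero}.

\medskip

\emph{Step 3.} Enlarge $P$ by the orbits of symplectic factors which have no nonzero invariant $2$-form. Then $H^2(P,\sO_P)^\Gamma=0$. So all invariant classes on $P$ lie in $N^1(P/\Gamma)_\R$, and $P$ is projective. By Steps 1 and 2, we have an equivariant decomposition
\[
X'=P\times M\times N,\qquad\alpha=\alpha_P+\alpha_N,
\]
where $\alpha_N$ is nef and big on $N$. Here $M$ is the product of $T_0$ and the remaining symplectic factors on which $\alpha$ vanishes. By Lemma \ref{lem:criterion}, it suffices to show that $\alpha_P$ is abundant. We may assume that $\nu_P:=\nd(\alpha_P)>0$.

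Let $\Gamma_2$ be the kernel of the action on $N$. A general fibre of $X\to N/\Gamma$ is $F=(P\times M)/\Gamma_2$, and $\alpha|_F=\alpha_P$. Apply Lemma \ref{lem:fibres} to $Y\to N/\Gamma$.

In case (a), we find that $\chi(F,t\alpha_P)$ has degree $\nu_P$. With the notation of Theorem \ref{thm:equivariant} for the action of $\Gamma_2$ on $(P,\Delta_P)$, we have
\[
\chi(F,\xi)=\sum_i(-1)^i\chi_{H^i(M,\sO_M)}(\xi)\quad\text{for all }\xi\in N^1(P/\Gamma_2)_\R.
\]
Indeed, both sides are polynomials, and they agree on line bundles by the K\"unneth formula, as $F$ has rational singularities. So some $\chi_R(t\alpha_P)$ has degree $\nu_P$, and $\alpha_P$ is abundant by Theorem \ref{thm:equivariant}.

In case (b), we find that $\alpha_P^{\nu_P}\cdot\Phi(P\times M)\neq0$. Hence $\int_P\alpha_P^{\nu_P}\Phi'(P)\neq0$ for some $\Phi'$, and $\alpha_P$ is abundant by Theorem \ref{thm:C}.
\end{proof}

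\section{Abundance and nonvanishing}\label{sec:main}

We can now complete the proofs of the results from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:abundance}, there is a fibration $h\colon X\to W$ with $K_X+\Delta\sim_\Q h^*H$ for an ample $\Q$-divisor $H$. Let $Y\to X$ be a resolution, with $Y=X$ in case (b). A general fibre $(X_w,\Delta|_{X_w})$ is a klt pair with numerically trivial log canonical class, and $Y_w$ is a resolution of $X_w$. By Lemma \ref{lem:fibres}(a) and (b), the class $\alpha|_{X_w}$ inherits the assumed condition from $\alpha$. It is abundant by Theorem \ref{thm:CY}, so $\alpha$ is abundant by Lemma \ref{lem:fibres}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
In (a), Theorem \ref{thm:A} gives $\pi^*\alpha=f^*\alpha_C$ for a fibration $f\colon Y\to C$ onto a curve and a K\"ahler class $\alpha_C$. Then $f$ contracts the fibres of $\pi$, so it descends to $X$.

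In (b), by (a) we may assume that $\chi(X,t\alpha)$ is a nonzero constant and that the ray $\R_+\alpha$ is rational. Then $\chi(X,\sO_X)\neq0$, and a large multiple of $\alpha$ is the class of a line bundle $\mathcal M$ with $\mathcal M-K_X$ pseudoeffective. This case is \cite[Theorem 7.5]{HLL25}.
\end{proof}

Finally, the degree in Theorem \ref{thm:A} cannot be lowered, and the exception in Corollary \ref{cor:B}(b) does occur.

\begin{example}\label{ex:sharp}
Let $S$ be a projective K3 surface whose N\'eron--Severi lattice is $\Z^2$ with the form $2(x^2+4xy+y^2)$. This form represents neither $-2$ nor, nontrivially, $0$. So every curve on $S$ has positive square, and the nef cone is the closure of the positive cone. A nonzero class $a$ on its boundary spans an irrational ray. It has $\nd(a)=1$ and $\chi(S,ta)=2$, and it is not effective.

Let $C$ be a curve of genus $2$ and let $0\leq k<\nu$. On $X:=S^{\nu-k}\times C^k$, let $\alpha$ be the sum of $\{K_X\}$ and of the pullbacks of $a$ from all copies of $S$. Then $K_X$ and $\alpha-\{K_X\}$ are nef, $\nd(\alpha)=\nu$, and
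\[
\chi(X,t\alpha)=2^{\nu-k}(2t-1)^k.
\]
Restricting to a general copy of $S$ shows that $\alpha$ is not effective. In particular, it is not abundant.
\end{example}

\end{document}
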